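\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}

\def\R{{\mathbb R}}
\def\tr{{\rm Tr}}
\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cE{{\mathcal E}}
\def\cH{{\mathcal H}}
\def\cK{{\mathcal K}}
\def\cM{{\mathcal M}}
\def\cP{{\mathcal P}}
\def\cS{{\mathcal S}}
\def\e{\epsilon}
\def\la{\langle}
\def\ra{\rangle}
\def\ux{{\underline x}}
\newcommand{\st}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\parskip=6pt

\title[The GP hierarchy in spacetime norms for $\beta\le1$]
{Derivation of the cubic Gross-Pitaevskii hierarchy in spacetime norms
for all $\beta\le 1$, with optimal regularity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ bosons in $\R^3$ with the repulsive pair interaction
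$N^{3\beta-1}V(N^\beta x)$, $0<\beta\le1$, under the standard bound on the
moments of the energy. We compare their BBGKY hierarchy with the cubic
Gross-Pitaevskii (GP) hierarchy in the spacetime norms of Klainerman-Machedon
and Chen-Pavlovi\'c. For $0\le\alpha<1$, we prove that the marginals converge
strongly in $L^\infty_t\cH^\alpha_\xi$, and the collision terms in
$L^2_t\cH^\alpha_\xi$, if and only if $(4\alpha-1)\beta<2$. In the GP scaling
$\beta=1$, both limits therefore hold exactly for $\alpha<\frac34$, with the
scattering length in the coupling constant. The potential may be large, the data
need not be factorized, and the convergence is uniform in time.
\end{abstract}

\maketitle

\section{Introduction}

This paper determines in which Sobolev norms the BBGKY hierarchy of a repulsive
Bose gas in $\R^3$ converges to the cubic GP hierarchy. T.~Chen and Pavlovi\'c
\cite{CP} proved strong convergence of the marginals and of the interaction term,
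in spacetime norms of $H^1$ type, when the scaling parameter satisfies
$\beta<\frac14$. We obtain the corresponding limits for every $\beta\le1$, in the
optimal range of regularities below $H^1$.

\subsection{The Gross-Pitaevskii limit}
Erd\H{o}s, Schlein and Yau \cite{ESY1,ESY2,ESY3} derived the cubic NLS from the
$N$-body dynamics, including the case $\beta=1$. Other methods, which give rates,
were developed in \cite{P,BOS,BS}. These results concern the trace norm of the
marginals, without derivatives. Convergence uniformly in time was shown in
\cite{DL} for weak coupling and small $\beta$.

For $\beta=1$, the wave function carries a factor of the form
$1-\mathfrak a/(N|x_i-x_j|)$ for each pair, where $\mathfrak a$ is the scattering
length of $V$. This factor is invisible in the trace norm. It nevertheless
determines the coupling constant, and it makes products of derivatives large.

\subsection{Spacetime norms and strong convergence}
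Klainerman and Machedon \cite{KM} proved uniqueness for the GP hierarchy under a
spacetime bound on its interaction term. The theorem of \cite{CP} states that
\begin{equation}\label{eq-CP}
 P_{\le K}\Gamma_N\to\Gamma \ \text{ in } L^\infty_t\cH^1_\xi ,\qquad
 B_NP_{\le K}\Gamma_N\to B\Gamma \ \text{ in } L^2_t\cH^1_\xi ,
\end{equation}
for short times, $K\sim\log N$, $\beta<\frac14$, and data which converge in
$\cH^{1+\delta}_{\xi'}$. The notation is recalled in Section \ref{sec-model}.
T.~Chen and Taliaferro \cite{CT} removed $\delta$ and the restriction to short
times, for the same $\beta$.

The spacetime bound for the \emph{limit} $\Gamma$ was extended to
$\beta\le\frac27$ by X.~Chen \cite{XC}. X.~Chen and Holmer \cite{CH1,CH2} extended
it to $\beta<\frac23$ and $\beta<1$, assuming suitable energy estimates. In
\cite{CH3} they proved the first limit in \eqref{eq-CP}, with a rate, for
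$\beta<\frac25$. They remark there that the argument extends to $\beta<\frac23$,
and propose to reach $\beta=1$ by building correlations into the hierarchy. We
know of no published version of \eqref{eq-CP} for $\beta\ge\frac23$.

\subsection{Main results of this paper}
Let $0<\beta\le1$ and $0\le\alpha<1$. We prove that the marginals converge in
$L^\infty_t\cH^\alpha_\xi$, and the collision terms in $L^2_t\cH^\alpha_\xi$, if
and only if
\[
 \alpha<\frac14+\frac1{2\beta}.
\]
The precise statement is Theorem \ref{thm-main}.

\begin{remark}\rm We add some comments on the scope of this result.
\begin{itemize}
\item No correlation factor is divided out, and no frequency cutoff is imposed.
The truncation $K$ may be a small power of $N$. At $t=0$ we assume convergence of
the marginals only in $L^2$.
\item For $\beta=1$ the threshold is $\frac34$. Kreusler and Yserentant \cite{KY}
found the same exponent for the mixed regularity of Coulomb eigenfunctions.
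\item The energy hypothesis \eqref{eq-energy} is that of
\cite[Theorem 3.2]{ESY3} and \cite{CH3}. A bound of this type is also assumed in
\cite{CT} and used in \cite[Section 7]{CP}. Condensates which satisfy it are
obtained by a spectral cutoff, see \cite{ESY3}.
\item The collision term is $B_N^{main}$. The other part $B_N^{error}$ of $B_N$
contains $N^{-1}V_N$, whose $L^2$ norm is of order $N^{3\beta/2-1}$. It is thus
not a perturbation for large $\beta$, and we keep it in the Hamiltonian. Its
Duhamel integral tends to zero, as a consequence of our two limits.
\item We do not treat the endpoint $\alpha=1$ for $\beta\le\frac23$, and we obtain
no rate. For small $\beta$, the theorem therefore complements \cite{CP,CT,CH3}
without containing them.
\end{itemize}
\end{remark}

\section{Definition of the model}\label{sec-model}

In this section, we fix the model. The notation for hierarchies follows \cite{CP}.

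\subsection{The $N$-body Schr\"odinger system}
Let $V\in L^1\cap L^\infty(\R^3)$ be even, nonnegative and nonzero. Put
$V_N(x)=N^{3\beta}V(N^\beta x)$, $V_{ij}=V_N(x_i-x_j)$, and
\[
 H_n=-\sum_{j=1}^n\Delta_j+\frac1N\sum_{1\le i<j\le n}V_{ij},\qquad n\le N.
\]
For a symmetric unit vector $\Phi_N\in L^2(\R^{3N})$, let $\gamma_N^{(k)}(t)$ be
the $k$-particle marginal of $e^{-itH_N}\Phi_N$, and let
$\Gamma_N=(\gamma_N^{(k)})_k$.

Let $f=1-w$ be the zero energy scattering solution, $(-2\Delta+N^{-1}V_N)f=0$.
It satisfies
\begin{equation}\label{eq-w}
 0\le f\le1,\qquad w=\frac1{8\pi N|x|}*(V_Nf).
\end{equation}
We set $\kappa_0=\lim_N\int V_Nf$. For $\beta=1$, scaling gives
$\kappa_0=8\pi\mathfrak a$. For $\beta<1$ we have $\|w\|_\infty\le CN^{\beta-1}$,
so that $\kappa_0=\int V$.

\subsection{The solution spaces}
With $S^{(k,\alpha)}=\prod_{j\le k}\la\nabla_{x_j}\ra^\alpha\la\nabla_{x_j'}\ra^\alpha$,
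we put
\[
 \|\gamma^{(k)}\|_{H^\alpha}=\|S^{(k,\alpha)}\gamma^{(k)}\|_{L^2(\R^{6k})},\qquad
 \|\Gamma\|_{\cH^\alpha_\xi}=\sum_{k\ge1}\xi^k\|\gamma^{(k)}\|_{H^\alpha}.
\]
The operator $P_{\le K}$ replaces the components with $k>K$ by zero.

\subsection{The GP hierarchy}
The GP hierarchy is the system
\begin{equation}\label{eq-GP}
 i\partial_t\gamma^{(k)}=\sum_{j\le k}[-\Delta_j,\gamma^{(k)}]
 +\kappa_0(B^+\Gamma-B^-\Gamma)^{(k)},
\end{equation}
where $(B^+\Gamma)^{(k)}=\sum_{j\le k}\tr_{k+1}\,\delta(x_j-x_{k+1})\gamma^{(k+1)}$,
and $(B^-\Gamma)^{(k)}$ is its adjoint. We write $U(t)$ for the free evolution
of kernels, and $\phi_t$ for the solution of
$i\partial_t\phi_t=-\Delta\phi_t+\kappa_0|\phi_t|^2\phi_t$ with $\phi_0=\phi$.
We use two known theorems.

\noindent\emph{Uniqueness} \cite[Section 2]{CHPS}. Let $\Gamma$ be a mild solution
of \eqref{eq-GP} with $\sup_t\tr|S^{(k,1)}\gamma^{(k)}(t)|\le C^k$, which at each
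time is a weak-$*$ limit of marginals of bosonic $N$-body states. Then
\begin{equation}\label{eq-deF}
 \gamma^{(k)}(t)=\int d\mu(\phi)\,(|\phi_t\ra\la\phi_t|)^{\otimes k}.
\end{equation}
Here $\mu$ is a probability measure on the unit ball of $L^2$. It is determined
by $\Gamma(0)$, and is concentrated on a bounded subset of $H^1$.

\noindent\emph{Scattering} \cite{GV}. For every $\phi\in H^1(\R^3)$, the function
$e^{-it\Delta}\phi_t$ converges in $H^1$ as $t\to\pm\infty$.

\subsection{The BBGKY hierarchy}
The marginals satisfy
\[
 i\partial_t\gamma_N^{(k)}=[H_k,\gamma_N^{(k)}]
 +(B_N^{+,main}\Gamma_N-B_N^{-,main}\Gamma_N)^{(k)} .
\]
The collision terms are
$(B_N^{+,main}\Gamma_N)^{(k)}=\frac{N-k}N\sum_{j\le k}\tr_{k+1}V_{j,k+1}\gamma_N^{(k+1)}$
and its adjoint. The potential part of $[H_k,\,\cdot\,]$ is $B_N^{error}$.

\section{Statement of main results and outline of proof strategy}

\begin{theorem}\label{thm-main}
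Let $0<\beta\le1$ and $0\le\alpha<1$. Assume that
\begin{equation}\label{eq-energy}
 \la\Phi_N,H_N^k\Phi_N\ra\le(EN)^k\qquad\text{for all }k,N,
\end{equation}
and that $\gamma_N^{(k)}(0)\to\gamma_0^{(k)}$ in $L^2$ for every $k$, with
$\tr\,\gamma_0^{(1)}=1$. Then \eqref{eq-GP} has a solution $\Gamma$ of the form
\eqref{eq-deF} with data $(\gamma_0^{(k)})_k$, and the following hold.
\begin{enumerate}
\item Let $(4\alpha-1)\beta<2$. There are $\xi,\vartheta>0$, depending only on
$V,E,\alpha,\beta$, such that whenever $K(N)\to\infty$ and $K(N)\le N^\vartheta$,
\begin{gather}
 \lim_{N\to\infty}\ \sup_{t\in\R}
 \|P_{\le K(N)}\Gamma_N(t)-\Gamma(t)\|_{\cH^\alpha_\xi}=0,\label{eq-lim1}\\
 \lim_{N\to\infty}\ \sup_{t_0\in\R}
 \|B_N^{\pm,main}P_{\le K(N)}\Gamma_N-\kappa_0B^\pm\Gamma\|
 _{L^2_{t\in[t_0,t_0+1]}\cH^\alpha_\xi}=0.\label{eq-lim2}
\end{gather}
\item Let $(4\alpha-1)\beta\ge2$. Then, for every $t$,
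\begin{gather*}
 \liminf_{N\to\infty}\|\gamma_N^{(2)}(t)-\gamma^{(2)}(t)\|_{H^\alpha}>0,\\
 \liminf_{N\to\infty}
 \|(B_N^{\pm,main}\Gamma_N-\kappa_0B^\pm\Gamma)^{(2)}(t)\|_{H^\alpha}>0.
\end{gather*}
Hence both limits fail, for every $\xi>0$ and on every time interval.
\end{enumerate}
\end{theorem}

\subsection{Outline of the proof strategy}
We work with the wave function, and do not iterate the hierarchy.

\noindent$\bullet$ \underline{\bf Step 1:} We bound products of derivatives which
are capped just below the frequency $\sqrt N$. This is a variant in frequency
space of the higher order energy estimates of \cite{ESY1,ESY3}.

\noindent$\bullet$ \underline{\bf Step 2:} By \eqref{eq-energy}, the wave function
is $e^{-H_N/N}$ applied to a bounded vector. We use this to describe the
frequencies above $\sqrt N$. Since $V\ge0$, this semigroup is dominated by the
heat kernel, and no Born series has to be summed.

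\noindent$\bullet$ \underline{\bf Step 3:} Below $\sqrt N$, we prove a bilinear
Strichartz estimate for two of the $N$ particles. The main obstacle is the creation
of fast pairs, which we remove by a normal form. The latter is a linearized and
frequency localized version of the division by $f$ in \cite{ESY2,CH2}. The norms
are collapsing norms of the kind used by Grillakis and Machedon \cite{GM}.

\noindent$\bullet$ \underline{\bf Step 4:} We deduce bounds on the marginals and
collision terms which are uniform in $N$. The condition on $(\alpha,\beta)$ enters
only through collisions between two differentiated particles.

\noindent$\bullet$ \underline{\bf Step 5:} We identify the limit by compactness
and uniqueness, as in \cite{ESY1}, and interpolate. Part (2) follows by testing
against the singularity of $f$.

\subsection{Conventions}
We fix a small $\e>0$, depending on $\alpha$ and $\beta$, and take $N$ large.
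Constants are independent of $N$, of particle numbers and of frequencies. The
constant in an exponent $C\e$ is absolute. A quantity is \emph{negligible} if it
is $O(e^{-cN^\e})$. Let $\Lambda_\pm$ be the largest power of two not exceeding
$N^{1/2\pm\e}$, and let
\[
 s=N^{-1},\qquad \lambda=N^{1/4+\e},\qquad m_j=\min(\la\nabla_j\ra,\Lambda_-).
\]

Let $\ell=\lceil\log_2N\rceil+1$. For $0\le\nu\le\ell$, put $n=N-\nu$ and
$E_\nu=E+\nu/\ell$. We denote by $\cS_\nu$ the set of symmetric functions
$\psi(x_1,\dots,x_n)$ with $\|\psi\|\le1$ in the spectral subspace $H_n\le E_\nu N$.
They may take values in an auxiliary separable Hilbert space. We write $\cS$ for
any of these sets, $H=H_n$, and $\psi(t)=e^{-itH}\psi$. By \eqref{eq-energy},
$\Phi_N\in\cS_0$. The set $\cS_\nu$ is invariant under $e^{-itH}$, and under
$e^{\sigma(H-E_\nu N)}$ for $\sigma\ge0$. In particular,
\[
 e^{\sigma H}\cS\subset C\cS\qquad\text{for }0\le\sigma\le s.
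\]

Let $Q_{\le M}$ be the usual smooth frequency cutoff, with symbol equal to $1$ on
$|p|\le M$ and to $0$ on $|p|\ge2M$. For dyadic $M\ge2$ let
$Q_M=Q_{\le M}-Q_{\le M/2}$, and let $Q_1=Q_{\le1}$, $Q_{>M}=1-Q_{\le M}$. A
superscript $j$ refers to $\nabla_j$, and the superscript $cm$ to
$\nabla_1+\nabla_2$. We put $\Pi_M=Q^1_{\le M}Q^2_{\le M}$ and
$\Pi=\Pi_{\Lambda_+/4}$. Finally, given $0<\tau\le1$, let
\[
 [F]_p=\sup_r\|F(x+r,x,\cdot)\|_{L^p_xL^2},\qquad
 \st F=\sup_r\|F(t,x+r,x,\cdot)\|_{L^2_{t\in[0,\tau]}L^2_xL^2},
\]
and $[F]=[F]_2$. All suprema over positions are essential suprema. These norms
are invariant under translation of each variable, so the frequency cutoffs are
bounded in them. Since $\Pi_M-\Pi_{M/2}=Q^1_MQ^2_{\le M}+Q^1_{\le M/2}Q^2_M$,
symmetric functions obey
\begin{equation}\label{eq-tele}
 [(\Pi_M-\Pi_{M/2})F]\le C[Q^1_MF],
\end{equation}
and likewise for $\st{\,\cdot\,}$. Some elementary restriction estimates are
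proved in the Appendix.

\section{Energy estimates with capped derivatives}

In this section, we draw the first consequences of the energy hypothesis.

\begin{lemma}\label{lm-energy}
For $\psi\in\cS$ and $0\le k\le N^\e$,
\[
 \|\la\nabla_{k+1}\ra m_1\cdots m_k\psi\|
 +\|V_{k+1,k+2}^{1/2}m_1\cdots m_k\psi\|\le C^{k+1}.
\]
\end{lemma}

\begin{proof}
Let $Y_k$ be the supremum of the left side over $\cS$, and let $Y_{-1}=1$.
Symmetry and $V\ge0$ give $Y_0\le C$. Put $A=m_1\cdots m_k$ and $h=1+H/N$. Since
$h\cS\subset C\cS$, we have $|\la A^2\psi,h\psi\ra|\le CY_{k-1}^2$.

The kinetic terms in $h$, and the potentials $V_{ij}$ with $i,j>k$, commute with
$A$. By symmetry, their contribution to $\la A^2\psi,h\psi\ra$ is at least a
constant times the square of the left side of the claim. For the other terms we
use $V_{ij}\le C\|V_N\|_{3/2}(-\Delta_j)\le CN(-\Delta_j)$. By Cauchy-Schwarz,
they are bounded by
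\begin{align*}
 \frac kN\,|\la m_1A\psi,V_{1,k+1}m_2\cdots m_k\psi\ra|
 &\le Ck\Lambda_-N^{-1/2}\,Y_kY_{k-1},\\
 \frac{k^2}{N^2}\,|\la m_1m_2A\psi,V_{12}m_3\cdots m_k\psi\ra|
 &\le Ck^2\Lambda_-^3N^{-3/2}\,Y_{k-1}Y_{k-2}.
\end{align*}
As $k\Lambda_-\le\sqrt N$, it follows that $Y_k\le C(Y_{k-1}+Y_{k-2})$.
\end{proof}

For $L\le2^7\Lambda_+$ we have $L/\Lambda_-\le CL^{4\e}$. Lemma \ref{lm-energy},
\eqref{eq-A4} and \eqref{eq-tele} thus give, for such $L$ and for
$M\le\Lambda_+/4$,
\begin{equation}\label{eq-fixed}
 [Q^1_L\psi]\le CL^{-1/2+4\e},\qquad [(\Pi-\Pi_M)\psi]\le CM^{-1/4}.
\end{equation}

For a large constant $C_1$, let $\chi(x_3,\dots,x_n)$ be the indicator of the event
that every ball of radius $1/M$ contains at most $C_1NM^{-2}$ of these points,
for all dyadic $M\le\Lambda_-$. Let $\chi'$ be the spectral projection of
$\cM=N^{-1}\sum_{j\ge3}m_j^2$ onto $[0,C_1]$.

\begin{lemma}\label{lm-good}
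For $\psi\in\cS$, the norms $\|(1-\chi)\psi\|$ and $\|(1-\chi')\psi\|$ are
negligible. If $F$ is symmetric in $x_3,\dots,x_n$ and $k\le N^\e$, then, in
$L^2(dx_3\cdots dx_n)$,
\begin{equation}\label{eq-remove}
 \|m_3\cdots m_{k+2}\chi'F\|\le C^k\|F\|.
\end{equation}
\end{lemma}

\begin{proof}
Let $p=\lfloor N^\e\rfloor$, and let $\mathfrak n$ be the largest number of points
in a ball of radius $1/M$. Then
\[
 \mathfrak n(\mathfrak n-1)\cdots(\mathfrak n-p)\le
 \sum_{j_0,\dots,j_p\ {\rm distinct}}\ \prod_{i=1}^p{\bf 1}(|x_{j_i}-x_{j_0}|\le2/M).
\]
By \eqref{eq-A1}, the $i$-th factor is at most $CM^{-2}m_{j_i}^2$ as an operator in
$x_{j_i}$. So the expectation is at most $N(CNM^{-2})^p$, by Lemma
\ref{lm-energy}. Since $NM^{-2}\ge2p$, the event $\mathfrak n>C_1NM^{-2}$ has
probability at most $N(2C/C_1)^p$.

Next, expand $\cM^p$. At most $\binom pjN^jp^{p-j}$ terms have exactly $j$
distinct indices. Hence $\la\psi,\cM^p\psi\ra\le(C+p\Lambda_-^2/N)^p\le(C+1)^p$,
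and Markov's inequality applies. Finally, on symmetric functions the expectation
of $m_3^2\cdots m_{k+2}^2$ is at most that of $(2\cM)^k$.
\end{proof}

\section{The wave function below the length scale $N^{-1/2}$}

In this section, we use the pointwise inequality
\begin{equation}\label{eq-dom}
 |e^{-\sigma(-\Delta+W)}F|\le e^{\sigma\Delta}|F|\qquad(W\ge0),
\end{equation}
which follows from the Trotter formula.

A \emph{pattern} $\pi$ is a family of disjoint sets of particles, called clusters.
One cluster $c_0\ni1$ is distinguished, and the others have at least two elements.
We write $|\pi|$ for the number of particles in clusters. Given $2\le p\le3$, we
define $\|F\|_\pi$ as follows. Freeze the relative positions inside every cluster.
Take the $L^2$ norm in the positions of the clusters $c\ne c_0$ and of all
particles outside clusters, and then the $L^p$ norm in the position of $c_0$. In
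the \emph{spacetime} version, take next the $L^2$ norm in $t\in[0,\tau]$. Finally,
take the supremum over the frozen positions.

This norm is monotone in $|F|$, and invariant under translation of each variable.
The semigroups in \eqref{eq-dom} are therefore contractions for it. Since $p\ge2$,
the map $|F|^2\mapsto\|F\|_\pi^2$ also obeys Minkowski's inequality. For a set $b$
of particles, let $\nabla_b=\sum_{j\in b}\nabla_j$.

\begin{lemma}\label{lm-gauss}
Let $b\subset c_0$ be $\{1\}$ or $\{1,2\}$. Let $m_\pi$ be the product of the $m_j$
over the particles of $\pi$ outside $b$, and let
$e(\pi)=|c_0\setminus b|+\sum_{c\ne c_0}(|c|-2)$. Then
\begin{align}
 \|e^{s\Delta}|F|\|_\pi&\le C^{|\pi|}\lambda^{e(\pi)}\|m_\pi F\|_{\{b\}},\label{eq-G1}\\
 \|e^{s\Delta}|F|\|_\pi&\le C^{|\pi|}N^\e\lambda^{e(\pi)-1}
 \|\la\nabla_b\ra m_\pi F\|_{\{b\},\,p=2}\qquad\text{if }c_0\ne b.\label{eq-G2}
\end{align}
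The factor $N^\e$ may be omitted if $p=2$. The left side is also at most
$N^{C|\pi|}\sup_t\|F\|$.
\end{lemma}

\begin{proof}
Let $g^2$ be the heat kernel at time $s$, so that $\|g\|_r\le CN^{3/4-3/(2r)}$. We
use $(e^{s\Delta}|F|)^2\le e^{s\Delta}|F|^2$. The kernels of particles outside
clusters integrate to one. Those of the particles in $b$ are removed by Minkowski's
inequality. Each other particle contributes multiplication by a translate of $g$,
which by \eqref{eq-A1} costs $C\lambda m_j$.

In a cluster $c\ne c_0$, we use this for all but two particles $i,j$. Integration
over the position of $c$ turns their kernels into a heat kernel at time $2s$ in
$x_i-x_j$. By \eqref{eq-A2}, this costs $Cm_im_j$, and \eqref{eq-G1} follows. For
\eqref{eq-G2}, we treat the last particle of $c_0\setminus b$ by \eqref{eq-A3}
instead of \eqref{eq-A1}. The final claim follows from Young's inequality.
\end{proof}

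We write $\pi\vee ij$ for the pattern in which the clusters of $i$ and $j$ are
merged. Here a particle outside clusters counts as a cluster by itself. The pattern
$\pi\vee ijl$ is defined in the same way. Put
\[
 \theta(\sigma)=N^{-1}\min(\sigma^{-3/4},N^{3\beta/2}),\qquad
 I(a)=\int_0^s\sigma^{-a}\theta(\sigma)\,d\sigma .
\]
Then
\begin{equation}\label{eq-I}
 I(0)\le CN^{-5/4},\qquad I(\tfrac14)\le C\frac{\log N}N,\qquad
 I(a)\le CN^{(2a-1/2)\beta-1}\quad(\tfrac14<a<1).
\end{equation}

\begin{lemma}\label{lm-coll}
Let $i\ne j$ not lie in a common cluster, and let $O\not\ni i$ be a set of
particles outside clusters. Then
\begin{align}
 \|e^{\sigma\Delta_i}N^{-1}V_{ij}|F|\|_\pi&\le C\theta(\sigma)\|F\|_{\pi\vee ij},
 \label{eq-C1}\\
 \Big\|e^{\sigma\Delta_i}N^{-1}\sum_{j\in O}V_{ij}|F|\Big\|_\pi&\le
 C\max_{j\ne l\in O}\big(\sqrt N\theta(\sigma)\|F\|_{\pi\vee ij}
 +\|F\|_{\pi\vee ijl}\big).\label{eq-C2}
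\end{align}
\end{lemma}

\begin{proof}
For $W\ge0$, Cauchy-Schwarz gives
$(e^{\sigma\Delta_i}W|F|)^2\le(e^{\sigma\Delta_i}W)\,e^{\sigma\Delta_i}(W|F|^2)$.
For $\omega\ge0$, Minkowski's inequality gives
$\|\omega(x_i-x_j)^{1/2}F\|_\pi^2\le\|\omega\|_1\|F\|^2_{\pi\vee ij}$. Since
$\|e^{\sigma\Delta}V_N\|_\infty\le CN^2\theta(\sigma)^2$, we obtain \eqref{eq-C1}.

In \eqref{eq-C2} we get a double sum over $j,l\in O$. There are at most $N$
diagonal terms, which are estimated as before. In each of the at most $N^2$ other
terms, we apply the second inequality to the pair $i,l$ with
$\omega=e^{\sigma\Delta}V_N$. We then remove $e^{\sigma\Delta_i}$, and apply it to
$i,j$ with $\omega=V_N$. This gives $CN^{-2}\|F\|^2_{\pi\vee ijl}$.
\end{proof}

Let $\cA$ be a family of disjoint \emph{blocks}, each consisting of one or two
particles. Let $H^\cA$ arise from $H$ by deleting every interaction between a
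block and its complement. Duhamel's formula reads
\begin{equation}\label{eq-duh}
 \psi=e^{-sH^\cA}e^{sH}\psi
 -\int_0^se^{-\sigma H^\cA}(H-H^\cA)e^{\sigma H}\psi\,d\sigma .
\end{equation}
For $0\le a<1$, let $D_\cA=\prod_{b\in\cA}\la\nabla_b\ra^a$. Each factor commutes
with $H^\cA$. If $\cB\subset\cA$ consists of one or two blocks, then for any $i$,
\begin{equation}\label{eq-smooth}
 \|D_\cB e^{-\sigma H^\cA}F\|_\pi\le
 C\sigma^{-a|\cB|/2}\|e^{\sigma\Delta_i}|F|\|_\pi .
\end{equation}
Indeed, $\la\nabla_b\ra^ae^{\sigma\nabla_b^2/4}$ is a superposition of translations
of total mass at most $C\sigma^{-a/2}$. After it is factored out, at least half of
the kinetic energy of the center of mass of $b$ remains. So the remaining kernel is
at most $C$ times that of $e^{\sigma\Delta}$.

Take the single block $b=\{1\}$ or $b=\{1,2\}$, and $c_0=b$. For symmetric $\psi$,
\eqref{eq-C2}--\eqref{eq-smooth} give
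\begin{multline}\label{eq-one}
 \|\la\nabla_b\ra^a(\psi-e^{-sH^{\{b\}}}e^{sH}\psi)\|_{\{c_0\}}\\
 \le C\sup_{\sigma\le s}\Big(\sqrt N\,I(\tfrac a2)\|e^{\sigma H}\psi\|_{\{c_0\cup\{3\}\}}
 +N^{a/2-1}\|e^{\sigma H}\psi\|_{\{c_0\cup\{3,4\}\}}\Big).
\end{multline}
We will also need an extra variable $x_0$ on which neither $H$ nor $\Delta$ acts.
The same proofs give \eqref{eq-one} for $b=\{1\}$, $c_0=\{0,1\}$, and
\eqref{eq-G1} for $b=\{0,1\}$.

\begin{proposition}\label{prp-struct}
Let $\psi\in\cS$ and $R=\psi-f(x_1-x_2)\Pi\psi$. Then, for $2\le p\le3$,
\begin{gather}
 [\psi]\le C,\qquad [R]_p\le CN^{-1/2+3\e},\label{eq-R}\\
 \|\la\nabla_1\ra^{1/2}Q^1_{>\Lambda_+}m_3\psi\|\le CN^{-1/2+2\e}.\label{eq-tail}
\end{gather}
\end{proposition}

\begin{proof}
We have $|\psi|\le e^{s\Delta}|e^{sH}\psi|$. So \eqref{eq-G2} with $b=\{1\}$ and
Lemma \ref{lm-energy} give $[\psi]\le C$, and
\[
 \|\psi\|_{\{c_0\}}\le CN^\e\lambda^{|c_0|-2}\qquad(2\le|c_0|\le4).
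\]
We insert this in \eqref{eq-one} with $b=\{1\}$, $a=\frac12$, $p=2$. The norm of
$\la\nabla\ra^{1/2}Q_{>\Lambda_+}e^{s\Delta}$ is negligible, so we obtain
\eqref{eq-tail} without $m_3$. By \eqref{eq-remove}, the factor $m_3$ may be added
on $\chi'\psi$. The contribution of $(1-\chi')\psi$ is at most
$\Lambda_-\|\la\nabla_1\ra\psi\|^{1/2}\|(1-\chi')\psi\|^{1/2}$, which is negligible.

Next, \eqref{eq-one} with $b=\{1,2\}$ and $a=0$ gives
\[
 [\psi-e^{-sH_2}\varphi]_p\le CN^{-1/2+3\e},\qquad[\varphi]_p\le CN^\e .
\]
Here $\varphi=e^{-sH_{n-2}}e^{sH}\psi$, with $H_{n-2}$ acting on $x_3,\dots,x_n$.
Let $\varphi_\sigma=e^{\sigma(\Delta_1+\Delta_2)}\varphi$. We differentiate
$e^{-(s-\sigma)H_2}f\varphi_\sigma$ and use the equation for $f$. This yields
\[
 e^{-sH_2}\varphi-f\varphi_s=e^{-sH_2}w\varphi
 -2\int_0^se^{-(s-\sigma)H_2}\,\nabla w\cdot(\nabla_1-\nabla_2)\varphi_\sigma\,d\sigma .
\]
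Suppose that an operator $T$ is dominated by a convolution in $(x_1,x_2)$ whose
kernel has the marginal $\omega$ in $x_1-x_2$. Minkowski's inequality then gives
\begin{equation}\label{eq-conv}
 [T(W(x_1-x_2)F)]_p\le\|\omega*|W|\|_\infty[F]_p .
\end{equation}
By \eqref{eq-w}, $\|\omega*w\|_\infty\le CL/N$ if $\|\omega\|_1\le C$ and
$\|\omega\|_\infty\le CL^3$. Likewise,
$\|e^{2\sigma\Delta}|\nabla w|\|_\infty\le CN^{-1}\min(\sigma^{-1},N^2)$. Since
$[(\nabla_1-\nabla_2)\varphi_\sigma]_p\le C\sigma^{-1/2}N^\e$, we conclude that
\[
 \psi=f\varphi_s+R_1,\qquad[R_1]_p\le CN^{-1/2+3\e}.
\]
Finally, $R=f(1-\Pi)\varphi_s+f\Pi(w\varphi_s)+(1-f\Pi)R_1$. The kernel of
$(1-\Pi)e^{s(\Delta_1+\Delta_2)}$ has negligible $L^1$ norm, and \eqref{eq-conv}
bounds the second term by $C\Lambda_+N^{\e-1}$.
\end{proof}

\section{A spacetime estimate for pairs of particles}

In this section, we show that two of the $N$ particles obey the same estimate as
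two free waves in $H^1$, up to an arbitrarily small loss.

\begin{proposition}\label{prp-pair}
For $\psi\in\cS_0$, $\tau=1$ and dyadic $J$, we have
$\st{Q^{cm}_J\Pi\psi}\le CJ^{-3/2+C\e}$.
\end{proposition}

Throughout this section, $M\le\Lambda_+$ is dyadic, and $A\lessapprox B$ means
$A\le CM^{C\e}B$. In particular, $N^{-1/2+C\e}\lessapprox M^{-1}$.

Let $z_M=(Q_{\le8M}-Q_{\le M/16})w$ for $M>M_0$, and $z_M=0$ otherwise. The
normal form is
\[
 u_M=Q^1_M(1+Z_M)\psi,\qquad Z_M=\sum_{j\ge2}z_M(x_1-x_j).
\]
For $M>M_0$, \eqref{eq-w} gives $z_M=N^{-1}M\zeta(M\cdot)*(V_Nf)$ with a fixed
Schwartz function $\zeta$. Together with the definition of $\chi$, this implies,
for $i=0,1,2$,
\begin{equation}\label{eq-z}
 \|z_M\|_\infty\le\frac{CM}N,\qquad\|N\nabla^iz_M\|_1\le CM^{i-2},\qquad
 \chi\sum_{j\ge2}|z_M(x_1-x_j)|\le CM^{-1+8\e}.
\end{equation}
We fix $M_0\ge16$ so large that $\sum_M\st{Q^1_M\chi Z_MF}\le\frac14\st F$ for all
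$F$, whether the restriction is taken in $(x_1,x_2)$ or in $(x_0,x_1)$.

The source term in the equation for $u_M$ will be tested against solutions in which
one particle moves freely. We therefore define
\[
 q_M^\nu(\tau)=\sup\st{e^{it\Delta_0}\psi(t)},
\]
with the restriction taken in $(x_0,x_1)$. The supremum is over those
$\psi\in\cS_\nu$ which depend on an extra variable $x_0\in\R^3$, with
$x_0$-frequency in the support of $Q_M$. From \eqref{eq-A4} and the invariance of
$\cS_\nu$,
\begin{equation}\label{eq-qtriv}
 q_M^\nu(\tau)\le C(M\tau)^{1/2},\qquad q^\nu_M(2\tau)\le\sqrt2\,q_M^\nu(\tau).
\end{equation}
For a small constant $\delta_0\le1$, we say that ${\bf Q}(\nu,\tau)$ holds if
$q^\nu_M(\tau)\le\delta_0M^{-1/4}$ for all $M\le\Lambda_+$.

For $\psi\in\cS_\nu$, let $H_{n-1}$ act on $x_2,\dots,x_n$, and put
\[
 H'=-\Delta_1+H_{n-1},\qquad\cE=1+H_{n-1}/N,\qquad
 \cP={\bf 1}(H_{n-1}\le E_{\nu+1}N).
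\]

\begin{lemma}\label{lm-nf}
Assume ${\bf Q}(\nu+1,\tau)$ with $\delta_0$ sufficiently small, and let
$\psi\in\cS_\nu$. Then $\st{Q^1_M\psi}\lessapprox M^{-1}$. Moreover, for
$t\in[0,\tau]$,
\begin{gather}
 \cP u_M(t)=\sum_{k\ge0}\cos(\pi kt/\tau)\,e^{-itH'}h_k,\qquad
 \sum_k\|h_k\|\lessapprox M^{-1},\label{eq-series}\\
 \|\la\nabla_2\ra^{1-\e}(1-\cP)u_M(t)\|\lessapprox N^{-1}\log N.\label{eq-high}
\end{gather}
The $h_k$ lie in the range of $\cP$, are symmetric in $x_2,\dots,x_n$, and have
$x_1$-frequency in the support of $Q_M$.
\end{lemma}

\begin{proof}
We omit the index $M$ on $u$, $z$ and $Z$.

\underline{\em (1) The source term.} We have
\begin{gather*}
 F:=(i\partial_t-H')u=\frac1N\sum_{j\ge2}Q^1_M(T_j+ZV_{1j})\psi,\\
 T_j=V_{1j}+2N(\Delta z)(x_1-x_j)+2N(\nabla z)(x_1-x_j)\cdot(\nabla_1-\nabla_j).
\end{gather*}
Let $v$ be symmetric in $x_2,\dots,x_n$, with $\|\la\nabla_2\ra v\|\le C$. Put
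$v_M=Q^1_Mv$, so that $[v_M]\le CM^{1/2}$ by \eqref{eq-A4}. We claim that
\begin{multline}\label{eq-source}
 |\la v,F\ra|\lessapprox\frac1N+\frac{[v_M]}M
 +\sum_{L\le2^7\Lambda_+}\min\Big(\frac LM[v_M],M^{1/2}\Big)[Q^1_L\psi]\\
 +MN^{-1/2+2\e}\|\la\nabla_2\ra^{1/2}Q^2_{>\Lambda_+}v\| .
\end{multline}
By symmetry, it suffices to consider $j=2$. We will repeatedly use
\begin{equation}\label{eq-basic}
 |\la F_1,W(x_1-x_2)F_2\ra|\le\|W\|_1[F_1][F_2].
\end{equation}
This settles the case $M\le M_0$. For $M>M_0$, it shows that $ZV_{12}$ contributes
to the first two terms of \eqref{eq-source}, by \eqref{eq-z} and Lemma \ref{lm-good}.

Let $\phi=\Pi_{M/8}\psi$. The function $V_Nf+2N\Delta z$ has no frequencies of
modulus between $M/8$ and $8M$. Hence $Q^1_M(V_Nf+2N\Delta z)\phi=0$, and
\begin{equation}\label{eq-cancel}
 Q^1_MT_2\psi=Q^1_M\Big(V_{12}(\psi-f\phi)+2N\Delta z\,(\psi-\phi)
 +2N\nabla z\cdot(\nabla_1-\nabla_2)\psi\Big).
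\end{equation}
By \eqref{eq-tele}, $[\psi-f\phi]\le[R]+C\sum_{M/8<L\le\Lambda_+}[Q^1_L\psi]$.
For $L>M/8$, the minimum in \eqref{eq-source} is at least $c[v_M]$. So the first
term of \eqref{eq-cancel} obeys the claim.

In the other two terms, we decompose into the pieces $Q^1_{L_1}Q^2_{L_2}\psi$. Only
$L_1\le32M$ occurs, and in $\psi-\phi$ only $L:=\max(L_1,L_2)>M/8$. By \eqref{eq-z},
each piece contributes at most
\[
 C\frac LM\,[v_M]\,[Q^1_{L_1}Q^2_{L_2}\psi].
\]
If $L>2^7M$, then $L=L_2$, and only the part $v^L$ of $v$ with $x_2$-frequency
between $L/4$ and $4L$ matters. By \eqref{eq-A4}, we may then replace $[v_M]$ by
$CM^{3/2}\|v^L\|\le CM^{3/2}L^{-1}$. Thus the pieces with $L\le2^7\Lambda_+$ give
the sum in \eqref{eq-source}. For larger $L$, we also use
$[Q^1_{L_1}Q^2_L\psi]\lessapprox M^{1/2}\|m_1Q^2_L\psi\|$. These pieces give
$M\sum_LL\|v^L\|\,\|m_1Q^2_L\psi\|$. Cauchy-Schwarz and \eqref{eq-tail} bound this
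by the last term, and \eqref{eq-source} is proved.

The same proof bounds $\int_0^\tau|\la v,F\ra|\,dt$, with $\st{\,\cdot\,}$ in place
of $[\,\cdot\,]$ and a supremum over $t$ in the last term. One only applies
Cauchy-Schwarz in $t$ at fixed $x_1-x_2$ in \eqref{eq-basic}.

\underline{\em (2) High energies.} Inserting \eqref{eq-fixed} in \eqref{eq-source}
gives $|\la v,F\ra|\lessapprox1$. Since $\|\la\nabla_2\ra v\|\le C\|\cE^{1/2}v\|$
for symmetric $v$, we find
\begin{equation}\label{eq-Ffixed}
 \|\cE^{-1/2}F\|\lessapprox1 .
\end{equation}
Regard $u$ and $F$ as linear functions of $\psi$, and differentiate
$e^{-\sigma H'}u[e^{\sigma H}\psi]$ in $\sigma$. This gives
\[
 (1-\cP)u=-\int_0^\infty(1-\cP)\,e^{-\sigma(H'-E_\nu N)}
 F[e^{\sigma(H-E_\nu N)}\psi]\,d\sigma .
\]
On the range of $1-\cP$ we have $H'-E_\nu N\ge cN\cE/\ell$. Moreover,
$\int_0^\infty\|\cE^{1-\e/2}e^{-c\sigma N\cE/\ell}\|\,d\sigma\le C\ell/N$. Hence
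$\|\cE^{(1-\e)/2}(1-\cP)u\|\lessapprox\ell/N$, and \eqref{eq-high} follows by
interpolation. By \eqref{eq-A4}, it implies
\begin{equation}\label{eq-high2}
 [(1-\cP)u]\lessapprox M^{-3/2}.
\end{equation}

\underline{\em (3) Low energies.} Let
$G=1+\max_{L\le2^7\Lambda_+}L^{1-8\e}\st{Q^1_L\psi}$, which is finite. Take
$v=e^{-itH'}v_0$, where $v_0$ is a symmetric unit vector in the range of $\cP$. As
a function of $x_2,\dots,x_n$ with the extra variable $x_1$, it belongs to
$\cS_{\nu+1}$. So $\st{v_M}\le1$ by hypothesis, and \eqref{eq-tail} applies to $v$.
The integrated form of \eqref{eq-source} now gives
\[
 \int_0^\tau|\la v,F\ra|\,dt\lessapprox M^{-1}G .
\]
Let $h_k$ be the cosine coefficients of $e^{itH'}\cP u(t)$ on $[0,\tau]$. By Lemma
\ref{lm-energy} and \eqref{eq-z}, $\|h_0\|\le\sup_t\|u\|\lessapprox M^{-1}$. For
$k\ge1$,
\[
 h_k=\frac{2i}{\pi k}\int_0^\tau\sin(\pi kt/\tau)\,e^{itH'}\cP F\,dt .
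\]
Duality gives $\|h_k\|\lessapprox k^{-1}M^{-1}G$. Parseval's identity and
\eqref{eq-Ffixed} give $\sum k^2\|h_k\|^2\lessapprox1$. Splitting the sum at
$k=M^2$, we obtain $\sum\|h_k\|\lessapprox M^{-1}G$.

\underline{\em (4) The bound on $G$.} We write
$Q^1_M\psi=\cP u+(1-\cP)u-Q^1_MZ\psi$. By \eqref{eq-high2} and \eqref{eq-z},
\[
 \st{Q^1_M\psi}\le q_M^{\nu+1}(\tau)\sum_k\|h_k\|+CM^{-1+8\e}
 \le C\delta_0M^{-5/4+C\e}G+CM^{-1+8\e}.
\]
For $\Lambda_+<L\le2^7\Lambda_+$ we have $Q^1_L\psi=Q^1_L(R-w\Pi\psi)$. So
\eqref{eq-R} and \eqref{eq-conv} give $\st{Q^1_L\psi}\le CL^{-1+8\e}$. Altogether,
$G\le C\delta_0G+C$. We fix $\delta_0$ with $C\delta_0\le\frac12$.
\end{proof}

\begin{lemma}\label{lm-q}
If ${\bf Q}(\nu+1,\tau)$ holds, then $q^\nu_M(\tau)\lessapprox M^{-1/2}$.
\end{lemma}

\begin{proof}
Write $q=q_M^\nu(\tau)$, and let $v=e^{it\Delta_0}\psi(t)$ be as in its definition.
We apply Lemma \ref{lm-nf} to $\psi$, with $x_0$ in the auxiliary space, and
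decompose
\[
 v=\sum_{L\le\Lambda_+}\Big(e^{it\Delta_0}\cP u_L+e^{it\Delta_0}(1-\cP)u_L
 -Q^1_LZ_Lv\Big)+Q^1_{>\Lambda_+}v .
\]
In each term of \eqref{eq-series}, the variable $x_1$ evolves freely. By Lemma
\ref{lm-bil}, the first terms therefore contribute at most
\[
 C\sum_L\frac{\min(L,M)}{\max(L,M)^{1/2}}\,L^{-1+C\e}\lessapprox M^{-1/2}.
\]
By \eqref{eq-A4} and \eqref{eq-high}, the second terms contribute
$CM^{3/2}N^{-1+C\e}\lessapprox M^{-1/2}$. By the choice of $M_0$, the third terms
contribute at most $q/4$ and a negligible error. Here and below, errors which are
negligible in $L^2$ remain so after restriction, by \eqref{eq-A4}.

For the last term we use \eqref{eq-one} with $b=\{1\}$, $c_0=\{0,1\}$ and $a=0$.
The kernel of $Q^1_{>\Lambda_+}e^{s\Delta_1}$ has negligible $L^1$ norm, so the
free part gives $o(1)q$. By \eqref{eq-dom}, \eqref{eq-G1} and \eqref{eq-remove},
the right side of \eqref{eq-one} is at most
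$C(N^{-3/4}\lambda+N^{-1}\lambda^2)q=o(1)q$, up to a negligible error. Taking the
supremum over $v$, we get $q\le CM^{-1/2+C\e}+q/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prp-pair}]
If ${\bf Q}(\nu+1,\tau)$ holds, then Lemma \ref{lm-q} and \eqref{eq-qtriv} give
\[
 M^{1/4}q^\nu_M(2\tau)\le C\min(M^{3/4}\tau^{1/2},M^{-1/8})\le C\tau^{1/14}.
\]
So there is $\tau_0>0$, independent of $N$, such that ${\bf Q}(\nu+1,\tau)$ implies
${\bf Q}(\nu,2\tau)$ whenever $2\tau\le\tau_0$. Since $2^{1-\ell}\le1/N$,
\eqref{eq-qtriv} gives ${\bf Q}(\ell,2^{1-\ell}\tau_0)$. After $\ell-1$ steps we
reach ${\bf Q}(1,\tau_0)$, together with $q^1_M(\tau_0)\lessapprox M^{-1/2}$. For
$\psi\in\cS_0$, Lemma \ref{lm-nf} and \eqref{eq-high2} then yield
\[
 \st{u_M}\lessapprox M^{-3/2},\qquad\st{Q^1_M\psi}\lessapprox M^{-1}.
\]
These bounds extend from $\tau_0$ to $\tau=1$ by time translation.

The operators $Q^{cm}$ commute with functions of $x_1-x_2$. So the second bound,
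\eqref{eq-tele} and \eqref{eq-R} give
\begin{equation}\label{eq-cm}
 \st{Q^{cm}_{>M}\psi}\lessapprox M^{-1},\qquad
 \st{\la\nabla_1+\nabla_2\ra Q^{cm}_{\le M}\psi}\lessapprox1 .
\end{equation}
Let $Z'=\sum_{j\ge3}z_M(x_1-x_j)$. Up to a negligible error,
$\st{Q^1_MZ'\psi}\le C\st{\chi Z'\chi'\psi}$. By \eqref{eq-z} and \eqref{eq-cm},
the part $Q^{cm}_{>M}\psi$ contributes $\lessapprox M^{-2}$. For the other part,
let $F(x,x_3,\dots,x_N)$ be the restriction of $\chi'Q^{cm}_{\le M}\psi$ to
$(x_1,x_2)=(x,x-r)$. By \eqref{eq-z}, symmetry and \eqref{eq-A2},
\[
 \|\chi Z'F\|^2\lessapprox M^{-1}N\,\||z_M(x-x_3)|^{1/2}F\|^2
 \le CM^{-3}\|\la\nabla_x\ra m_3F\|^2 .
\]
Now \eqref{eq-remove} and \eqref{eq-cm} give $\st{Q^1_MZ'\psi}\lessapprox M^{-3/2}$.

We may assume $J\le2\Lambda_+$, since otherwise $Q^{cm}_J\Pi=0$. We use
\eqref{eq-tele} and $Q^1_M\psi=u_M-Q^1_MZ'\psi-Q^1_Mz_M(x_1-x_2)\psi$ to conclude
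\[
 \st{Q^{cm}_J\Pi\psi}\le C\sum_{J/8\le M\le\Lambda_+}
 \Big(M^{-3/2+C\e}+\frac MNJ^{-1+C\e}\Big)\le CJ^{-3/2+C\e}.\qedhere
\]
\end{proof}

\section{A priori bounds on the marginals and collision terms}

In this section, we fix $a\in(\frac12,1)$ with $(4a-1)\beta<2$, take $\e$ small
depending on $a$ and $\beta$, and set $\tau=1$.

\begin{proposition}\label{prp-apriori}
Let $0\le\alpha'<a$ and $1\le k\le N^{\e/2}$. Then, uniformly in $t$ and $t_0$,
\[
 \tr\,S^{(k,a)}\gamma_N^{(k)}(t)\le C^k,\qquad
 \|(B_N^{\pm,main}\Gamma_N)^{(k)}\|_{L^2_{t\in[t_0,t_0+1]}H^{\alpha'}}\le C^k .
\]
\end{proposition}

\begin{proof}
The first bound is Lemma \ref{lm-mixed} below with $p=2$. For the second, we may
take $t_0=0$. Let $\psi=e^{-itH_N}\Phi_N$. The kernel of
$\tr_{k+1}V_{1,k+1}\gamma_N^{(k+1)}$ is
\[
 \int dr\,V_N(r)\int dY\,\psi(x_1,\dots,x_k,x_1-r,Y)\,
 \overline{\psi(\ux_k',x_1-r,Y)} .
\]
Fix $r$, and apply $\la\nabla\ra^a$ in $x_2,\dots,x_k$ and in $\ux_k'$. Call the two
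resulting factors $g(x_1)$ and $u(x_1)$. They take values in Hilbert spaces, and
the integral over $Y$ is a bilinear map of norm one. With
$\frac1p=\frac12-\frac{1-a}3$, Lemma \ref{lm-mixed} gives
\[
 \|Q_Mg\|_{L^2_tL^3_x}\le C^kM^{-a},\qquad\|Q_Lu\|_{L^\infty_tL^p_x}\le C^kL^{-a}.
\]
We apply H\"older's inequality, and Bernstein's inequality to the factor of lower
frequency. The latter costs $\min(M,L)^a$, so that
$\|Q_Mg\cdot Q_Lu\|_{L^2_{t,x}}\le C^k\max(M,L)^{-a}$. This is summable against
$\max(M,L)^{\alpha'}$. It remains to integrate in $r$, and to use symmetry and
adjoints.
\end{proof}

\begin{lemma}\label{lm-mixed}
Consider either $b_0=\{1\}$ and the fixed time norm with
$\frac1p\in\{\frac12,\frac12-\frac{1-a}3\}$, or $b_0=\{1,2\}$ and the spacetime norm
with $p=3$. Let $\cA$ consist of $b_0$ and of $k\le N^{\e/2}$ further single
particles. Then
\[
 \|D_\cA\psi\|_{\{b_0\}}\le C^{k+1}\qquad\text{for all }\psi\in\cS_0 .
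\]
\end{lemma}

\begin{proof}
We iterate \eqref{eq-duh}. This produces pairs $(\cA,\pi)$ in which the blocks
other than $b_0$ lie outside clusters, $b_0\subset c_0$, and $b_0\in\cA$ exactly
when $c_0=b_0$. Let
\[
 d(\pi)=(|c_0\setminus b_0|-1)_++\sum_{c\ne c_0}(|c|-2),\qquad
 X(\cA,\pi)=\lambda^{-d(\pi)}\sup_{\psi\in\cS_0}\|D_\cA\psi\|_\pi .
\]
Let $X_0(\cA,\pi)$ be the same quantity with $e^{-sH^\cA}\psi$ in place of $\psi$.

\underline{\em (1) The collision terms.} A term $V_{ij}/N$ of $H-H^\cA$ touches one
or two blocks. The derivatives of the other blocks commute with it, and fall on
$e^{\sigma H}\psi\in C\cS_0$. Those of the touched blocks are removed by
\eqref{eq-smooth}, and these blocks leave $\cA$. We then apply Lemma \ref{lm-coll}
and \eqref{eq-I}. There are three cases.
\begin{itemize}
\item Two blocks collide. Then $d(\pi)$ is unchanged, and the factor is
$CI(a)\le CN^{(2a-1/2)\beta-1}$.
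\item A block collides with a cluster which is not a block. Then $d(\pi)$ grows by
one, and the factor is $C\lambda I(a/2)\le CN^{a-5/4+\e}$.
\item A block collides with the particles outside all blocks and clusters. We treat
these together by \eqref{eq-C2}. Its first term leaves $d(\pi)$ unchanged, with the
factor $C\sqrt NI(a/2)\le CN^{a-1}$. Its second term raises $d(\pi)$ by one, with
the factor $C\lambda N^{a/2-1}$.
\end{itemize}
All these factors are at most $CN^{-\delta}$, with $\delta=\delta(a,\beta)>0$. Each
step removes a block and involves at most two new particles. So blocks and clusters
never contain more than $3k+4$ particles, and there are at most $C(k+1)^2$ terms in
each step. For small $\e$ we obtain
\begin{equation}\label{eq-rec}
 X(\cA,\pi)\le CX_0(\cA,\pi)+\tfrac12N^{-\e}\max X(\cA',\pi'),
\end{equation}
where the maximum is over pairs with $|\cA'|<|\cA|$.

\underline{\em (2) The free term.} We claim that $X_0\le C^{k+1}$ if $b_0\in\cA$,
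and $X_0\le C^{k+1}N^\e$ otherwise. Let
$A=\la\nabla_{b_0}\ra^ae^{s\nabla_{b_0}^2/4}$ in the first case, and $A=1$ in the
second. For each block $\{j\}\ne b_0$, the operator
$\la\nabla_j\ra^ae^{s\Delta_j}m_j^{-1}$ is bounded on $L^2$, because
$N^{a/2}\le\Lambda_-$. We place these variables in the auxiliary space. In the other
variables we dominate by the heat kernel, as for \eqref{eq-smooth}. We then apply
\eqref{eq-G1} in the first case and \eqref{eq-G2} in the second. It remains to
bound, respectively,
\[
 \|A\,{\bf m}\psi\|_{\{b_0\}}\qquad\text{and}\qquad
 \|\la\nabla_{b_0}\ra{\bf m}\psi\|_{\{b_0\},\,p=2},
\]
where ${\bf m}$ is a product of at most $3k+4$ distinct $m_j$ with $j\notin b_0$.

For $b_0=\{1\}$, both bounds follow from Lemma \ref{lm-energy} and
$H^{1-a}\subset L^p$.

For $b_0=\{1,2\}$, we split $\psi=\chi'f\Pi\psi+\chi'R+(1-\chi')\psi$ before we apply
Lemma \ref{lm-gauss}. The last piece is negligible, by the final claim of that
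lemma and $k\le N^{\e/2}$. On the other two pieces, \eqref{eq-remove} removes
${\bf m}$. Since $H^{1/2}\subset L^3$ and $|f|\le1$, both norms of the first piece
are at most
\[
 C^{k+1}\st{\la\nabla_1+\nabla_2\ra^{a+1/2}\Pi\psi}\le C^{k+1},
\]
by Proposition \ref{prp-pair}. For $\chi'R$ we use \eqref{eq-G1} in both cases. It
contributes at most $C^{k+1}(N^{a/2}+\lambda)\sup_t[R]_3\le C^{k+1}$. This proves the
claim.

By induction on $|\cA|$, \eqref{eq-rec} now gives $X\le C^{k+1}N^\e$ for all pairs.
One more application of \eqref{eq-rec}, to the initial pair, removes $N^\e$.
\end{proof}

\section{Proof of the main Theorem \ref{thm-main}}

We write $\psi=e^{-itH_N}\Phi_N$. In this section, $o(1)$ refers to $N\to\infty$ at
fixed $M$ and $k$, uniformly in $t$.

\subsection{The collision term in a weak norm}
Let $\Pi_M$, $f$ and $[\,\cdot\,]$ now refer to the pair $(x_1,x_{k+1})$. The operator
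$\delta_M=\Pi_M\delta(x_1-x_{k+1})\Pi_M$ is bounded. We claim that
\begin{equation}\label{eq-weak}
 \tr\big|\la\nabla_1\ra^{-1}\tr_{k+1}(V_{1,k+1}-\kappa_0\delta_M)\gamma_N^{(k+1)}\big|
 \le CM^{-1/4}+o(1).
\end{equation}
Let $J$ be an operator of norm at most one on the first $k$ variables, and let
$v=\la\nabla_1\ra^{-1}J^*\psi$. By \eqref{eq-A5}, $[v]\le C$ and
$[(1-\Pi_M)v]\le CM^{-1/4}$. By \eqref{eq-fixed} and \eqref{eq-R},
$[\psi-f\Pi_M\psi]\le CM^{-1/4}+o(1)$. Up to the asserted error, we therefore have
\[
 \la v,V_{1,k+1}\psi\ra=\int V_N(r)f(r)h(r)\,dr ,
\]
where $h(r)$ is the inner product of the restrictions of $\Pi_Mv$ and $\Pi_M\psi$ to
$x_1-x_{k+1}=r$. For fixed $M$, the function $h$ is uniformly bounded and Lipschitz.
So the integral is $\kappa_0h(0)+o(1)$, which proves \eqref{eq-weak}.

If $\gamma^{(k+1)}\ge0$, then \eqref{eq-A5} applied to its eigenvectors gives in the
same way
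\begin{equation}\label{eq-weak2}
 \tr\big|\la\nabla_1\ra^{-1}\tr_{k+1}(\delta(x_1-x_{k+1})-\delta_M)\gamma^{(k+1)}\big|
 \le CM^{-1/4}\,\tr\,S^{(k+1,1)}\gamma^{(k+1)}.
\end{equation}

\subsection{Convergence in trace norm}
Let $J=|\varphi\ra\la\varphi'|$, where $\varphi$ and $\varphi'$ are products of $k$
Schwartz functions, and let $J_t=U(t)J$. For $i\le k$, the dispersive estimate gives
\[
 \|V_{ij}^{1/2}J_t\psi\|+\|V_{ij}^{1/2}J_t^*\psi\|\le C_J\la t\ra^{-3/2}.
\]
Since $\|V_{ij}^{1/2}\psi\|\le C$, the BBGKY hierarchy implies
\[
 \Big|\frac d{dt}\tr\,J_t\gamma_N^{(k)}(t)\Big|\le C_J\la t\ra^{-3/2},
\]
and $B_N^{error}$ contributes only $O(1/N)$ to this derivative. Thus
$U(-t)\gamma_N^{(k)}(t)$ is weak-$*$ equicontinuous on the compact interval
$[-\infty,\infty]$. Along a subsequence of any given subsequence, it converges
weak-$*$, uniformly in $t$ and for every $k$, to some $U(-t)\gamma^{(k)}(t)$.

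Lemma \ref{lm-energy} and Fatou's lemma give $\tr\,S^{(k,1)}\gamma^{(k)}(t)\le C^k$.
The operator $(J_t\otimes1)\delta_M$ is Hilbert-Schmidt, as one sees from its kernel
in Fourier variables. So \eqref{eq-weak} and \eqref{eq-weak2} allow us to pass to
the limit in the integrated hierarchy, first in $N$ and then in $M$. Hence $\Gamma$
is a mild solution of \eqref{eq-GP}. By the uniqueness theorem it is given by
\eqref{eq-deF}, and the whole sequence converges. Since $\tr\,\gamma_0^{(1)}=1$, the
measure $\mu$ is concentrated on the unit sphere.

By the scattering theorem, $U(-t)\gamma^{(k)}(t)$ is continuous in trace norm on
$[-\infty,\infty]$, and has trace one there. For nonnegative operators, weak-$*$
convergence and convergence of the traces imply convergence in trace norm
\cite[Chapter 2]{S}. Applying this along arbitrary sequences $t_N$ which converge in
$[-\infty,\infty]$, we obtain
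\begin{equation}\label{eq-trace}
 \sup_{t\in\R}\tr|\gamma_N^{(k)}(t)-\gamma^{(k)}(t)|\to0 .
\end{equation}
Together with \eqref{eq-weak} and \eqref{eq-weak2}, this gives
\begin{equation}\label{eq-Bweak}
 \sup_{t\in\R}\|(B_N^{\pm,main}\Gamma_N-\kappa_0B^\pm\Gamma)^{(k)}(t)\|_{H^{-1}}\to0 .
\end{equation}

\subsection{Proof of part (1)}
Choose $\max(\alpha,\frac12)<\alpha'<a<1$ with $(4a-1)\beta<2$, and let
$\vartheta=\e/2$. By Fatou's lemma, $\Gamma$ and $\kappa_0B^\pm\Gamma$ obey the
bounds of Proposition \ref{prp-apriori} for all $k$. We interpolate these bounds
with \eqref{eq-trace} and \eqref{eq-Bweak}. This proves \eqref{eq-lim1} and
\eqref{eq-lim2} for each single component. The $k$-th components are bounded by
$C^k$, uniformly in large $N$. For $\xi<1/C$, dominated convergence in $k$ completes
the proof.

\subsection{Proof of part (2)}
Here $\beta>\frac23$. By \eqref{eq-w}, $w(x)=N^{\beta-1}\widetilde w_N(N^\beta x)$,
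where $\widetilde w_N$ converges uniformly to a nonzero function $\widetilde w$ which
vanishes at infinity. Choose $\zeta$ with
$\widehat\zeta\in C_c^\infty(\R^3\setminus\{0\})$ and $\int\zeta\widetilde w=-1$.
For $\widehat\varphi\in C_c^\infty$, let
\[
 \Theta_N(x_1,x_2)=N^{1+2\beta}\zeta(N^\beta(x_1-x_2))\,\varphi(x_2).
\]
Both frequencies of $\Theta_N$ are of order $N^\beta$. Hence
\begin{equation}\label{eq-Theta}
 \|\la\nabla_1\ra^{-\alpha}\la\nabla_2\ra^{-\alpha}\Theta_N\|
 \le CN^{1-(2\alpha-1/2)\beta}\le C .
\end{equation}
We integrate $\Theta_N$ against $\psi=\Pi\psi-w\Pi\psi+R$. The first term gives zero,
because $N^\beta\gg\Lambda_+$. The third gives $O(N^{1-\beta}[R])=o(1)$. In the
second we use \eqref{eq-fixed}. Thus, in $L^2(dx_3\cdots dx_N)$,
\begin{equation}\label{eq-test}
 \int\Theta_N\psi\,dx_1dx_2=\int\varphi(x)(\Pi_M\psi)(x,x,\cdot)\,dx
 +O(M^{-1/4})+o(1).
\end{equation}

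Fix $t$. Let $\cK_N$ be either $\gamma_N^{(2)}$ or $(B_N^{-,main}\Gamma_N)^{(2)}$.
By \eqref{eq-trace} and \eqref{eq-Bweak}, it converges as a tempered distribution to
\[
 \cK=\int d\mu(\phi)\,\phi_t(x_1)\phi_t(x_2)\,
 \overline{\phi_t(x_1')\phi_t(x_2')}\,W_\phi ,
\]
where $W_\phi=1$ or $W_\phi=\kappa_0(|\phi_t(x_1')|^2+|\phi_t(x_2')|^2)$,
respectively. For $\eta\in C_c^\infty(\R^6)$, we can write
\[
 \int\cK_N(\ux_2;\ux_2')\eta(\ux_2')\,d\ux_2'=\int\psi(\ux_2,Y)h_N(Y)\,dY .
\]
Here $h_N$ is bounded in $L^2$, since $\|V_{13}^{1/2}\psi\|\le C$. We apply
\eqref{eq-test}, and let $N\to\infty$ and then $M\to\infty$. This gives
\[
 \int\cK_N\,(\Theta_N\otimes\eta)\to
 \int\varphi(x)\,\cK(x,x;\ux_2')\,\eta(\ux_2')\,dx\,d\ux_2' .
\]
On the other hand, $\int\cK\,(\Theta_N\otimes\eta)\to0$, because $\phi_t$ is bounded
in $H^1$ and $\alpha<1$.

The function $\cK(x,x;\ux_2')$ is not zero. Indeed, mollify it in $x_1'$ and $x_2'$,
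set both equal to $x$, and integrate. The result tends to
$\int d\mu\,\|\phi_t\|_4^4>0$ or to $2\kappa_0\int d\mu\,\|\phi_t\|_6^6>0$. So the
limit above is nonzero for suitable $\varphi$ and $\eta$. By \eqref{eq-Theta},
$\liminf_N\|\cK_N-\cK\|_{H^\alpha}>0$. The claim for $B^+$ follows by taking
adjoints, and the failure of \eqref{eq-lim2} follows from Fatou's lemma.
\qed

\appendix

\section{Restriction and Strichartz estimates}

Here $F(x,y)$ is a function on $\R^3\times\R^3$ with values in a Hilbert space, and
$[\,\cdot\,]_p$ and $\Pi_M$ refer to the pair $(x,y)$.

\begin{lemma}
Let $2\le p\le3$, $\frac1{\tilde p}=\frac1p-\frac16$ and $0\le a\le1$. Then
\begin{align}
 \|W(x)F\|&\le C(\|W\|_3+\Lambda_-^{-1}\|W\|_\infty)\|m_xF\|,\label{eq-A1}\\
 \|W(x-y)F\|&\le C(\|W\|_2+\Lambda_-^{-2}\|W\|_\infty)\|m_xm_yF\|,\label{eq-A2}\\
 \|W(x-y)F\|_{L^p_xL^2_y}&\le C(\|W\|_2+\Lambda_-^{-1}\|W\|_{\tilde p})
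 \|\la\nabla_x\ra m_yF\|,\label{eq-A3}\\
 [F]_p+M^{1/4}[(1-\Pi_M)F]&\le C\|\la\nabla_x\ra\la\nabla_y\ra F\|.\label{eq-A5}
\end{align}
If the $x$-frequency of $F$ is at most $CM$, then
\begin{equation}\label{eq-A4}
 [F]\le CM^{3/2-a}\|\la\nabla_y\ra^aF\|.
\end{equation}
\end{lemma}

\begin{proof}
The Fourier transform of $F(\cdot+r,\cdot)$ at $P$ is bounded by
$C\int|\widehat F(q,P-q)|\,dq$. We apply Cauchy-Schwarz in $q$. The bound
$\int_{|q|\le CM}\la P-q\ra^{-2a}dq\le CM^{3-2a}$ gives \eqref{eq-A4}. The integral
of $\la q\ra^{-2}\la P-q\ra^{-2}$ is at most $C\la P\ra^{-1}$, and its part over
$\max(|q|,|P-q|)\ge M$ is at most $CM^{-1/2}$. Since $H^{1/2}\subset L^p$, this gives
\eqref{eq-A5}.

For the other bounds, we split each capped variable into the frequencies below and
above $\Lambda_-$. Then \eqref{eq-A1} follows from $H^1\subset L^6$. In
\eqref{eq-A3}, the low part is bounded by Minkowski's inequality and \eqref{eq-A5}.
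For the high part, we exchange the two norms, and use H\"older's inequality and
$H^1\subset L^6$ in $x$. In \eqref{eq-A2}, the four parts have the constants
$\|W\|_2$, $\Lambda_-^{-1}\|W\|_3$ (twice) and $\Lambda_-^{-2}\|W\|_\infty$. The
middle one is bounded by the sum of the other two.
\end{proof}

The next lemma is the bilinear estimate of Bourgain \cite{B}, for functions which
need not be products.

\begin{lemma}\label{lm-bil}
Let $L\le M$. If the frequencies of $F$ lie in the supports of $Q_M$ and $Q_L$,
respectively, then
\[
 \st{e^{it(\Delta_x+\Delta_y)}F}\le CLM^{-1/2}\|F\|.
\]
\end{lemma}

\begin{proof}
By Plancherel's theorem in $(t,x)$ and Cauchy-Schwarz, it suffices to bound
$\int\delta(\omega-|q|^2-|P-q|^2)\,dq$ by $CL^2/M$. The integral is taken over the
frequency support. It is concentrated on a sphere of radius $\rho=|q-P/2|$, and is
at most $C\min(\rho,L)^2/\rho$. This is always at most $CL$. If $L\le M/8$, then
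$\rho\ge M/8$.
\end{proof}

\end{document}
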